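\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{times}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}

\title{A short proof of the stability of the volume inequalities for $L_p$ zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"or\"oczky, Fodor and Hug proved a stability version of the volume inequalities
for the $L_p$ zonoids of even isotropic measures and for their polars. We give a
short proof in which both inequalities are reduced to one Gaussian estimate. It also
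improves the error term from $n^{-cn^3}\varepsilon^3$ to $cn^{-1}\varepsilon^2$.
For $p=\infty$ we deduce a linear and dimension-free stability estimate for the
reverse isoperimetric inequality for origin symmetric bodies.
\end{abstract}

\section{Introduction}

Let $V(K)$ and $S(K)$ be the volume and the surface area of a convex body $K$ in
$\R^n$, where $n\ge2$ throughout. The isoperimetric ratio
$I(K)=S(K)^n/V(K)^{n-1}$ is smallest for the Euclidean unit ball $B^n$. It has no
upper bound unless the position of $K$ is restricted. K.M.~Ball \cite{Bal89,Bal91}
showed that it suffices to require that the John ellipsoid, the ellipsoid of largest
volume in $K$, be a ball. In this position the cube $W^n=[-1,1]^n$ maximizes $I$
among origin symmetric bodies. F.~Barthe \cite{Bar98} showed that only cubes do so.

K.J.~B\"or\"oczky, F.~Fodor and D.~Hug \cite{BFH} proved stability versions of this
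result for two distances between origin symmetric bodies. The distance
$\delta_{\rm vol}(K,M)$ is the least volume of the symmetric difference of linear
images of $K$ and $M$ of volume one. The distance $\delta_{\rm BM}(K,M)$ is the least
$t\ge0$ such that $K\subseteq M'\subseteq e^tK$ for some linear image $M'$ of $M$.

\begin{theo}\label{iso}
Let $\varepsilon\in(0,1)$, and let $K$ be an origin symmetric convex body in $\R^n$
with a ball as its John ellipsoid.
\begin{description}
\item[\rm(i)] If $\delta_{\rm vol}(K,W^n)\ge\varepsilon$, then
$I(K)\le(1-10^{-8}\varepsilon)\,I(W^n)$.
\item[\rm(ii)] If $\delta_{\rm BM}(K,W^n)\ge\varepsilon$, then
$I(K)\le(1-10^{-8}(\varepsilon/2)^n)\,I(W^n)$.
\end{description}
\end{theo}

The corresponding error terms in \cite[Theorems 1.1 and 1.2]{BFH} are
$n^{-cn^3}\varepsilon^3$ and $n^{-cn^3}\varepsilon^n$. As in that paper, these
estimates come from a theorem on isotropic measures, which is our main subject.

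A Borel measure $\mu$ on $S^{n-1}$ is isotropic if
$\int u\otimes u\,d\mu(u)={\rm Id}_n$. For an even isotropic $\mu$ and
$p\in[1,\infty)$, the $L_p$ zonoid $Z_p(\mu)$ is the convex body with support function
$$
h_{Z_p(\mu)}(x)=\left(\int|\langle x,u\rangle|^p\,d\mu(u)\right)^{1/p}.
$$
We set $Z_\infty(\mu)={\rm conv}\supp\mu$, and write $Z_p^*(\mu)$ for the polar of
$Z_p(\mu)$. A cross measure gives mass $\frac12$ to each of $\pm e_1,\ldots,\pm e_n$
for some orthonormal basis $e_1,\ldots,e_n$. Let $\nu_n$ be the cross measure of the
standard basis. The following is due to K.M.~Ball \cite{Bal91} and F.~Barthe
\cite{Bar98} for discrete measures, and to E.~Lutwak, D.~Yang and G.~Zhang
\cite{LYZ} in general.

\begin{theoA}
For every even isotropic measure $\mu$ and $p\in[1,\infty]$, we have
$V(Z_p(\mu))\ge V(Z_p(\nu_n))$ and $V(Z_p^*(\mu))\le V(Z_p^*(\nu_n))$.
If $p\ne2$, then only cross measures give equality.
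\end{theoA}

The Wasserstein distance $\delta_W(\mu,\nu)$ of two isotropic measures is the maximum
of $\int f\,d\mu-\int f\,d\nu$ over all $f:S^{n-1}\to\R$ that are $1$-Lipschitz for
the angle $\angle(\cdot,\cdot)$. Let $\delta_{\rm WO}(\mu,\nu_n)$ be the minimum of
$\delta_W(\mu,\nu)$ over all cross measures $\nu$.

\begin{theo}\label{main}
Let $p\in[1,\infty]\setminus\{2\}$ and $\varepsilon\in(0,1)$. If an even isotropic
measure $\mu$ on $S^{n-1}$ satisfies $\delta_{\rm WO}(\mu,\nu_n)\ge\varepsilon$, then
\begin{align*}
V(Z_p(\mu))&\ge(1+\gamma\varepsilon^2)\,V(Z_p(\nu_n)),\\
V(Z_p^*(\mu))&\le(1-\gamma\varepsilon^2)\,V(Z_p^*(\nu_n)),
\end{align*}
where $\gamma=10^{-9}\,n^{-1}\min\{|p-2|^2,1\}$.
\end{theo}

This contains the main theorem of \cite{BFH} (Theorem~1.4 there), which has
$\varepsilon^3$ in place of $\varepsilon^2$ and $n^{-cn^3}$ in place of
$10^{-9}n^{-1}$. The exponent $2$ cannot be lowered if $2<p<\infty$. To see this,
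average the two rotations of $\nu_n$ by the small angles $\pm\theta$ in a coordinate
plane. The resulting measure has $\delta_{\rm WO}$-distance at least $\theta/4$ from
$\nu_n$, while $h_{Z_p}^p$, and hence both volumes, change by $O(\theta^2)$.

For $p=\infty$ the support of $\mu$ is controlled as well. Let
$\delta_{\rm HO}(\supp\mu,\supp\nu_n)$ be the least spherical Hausdorff distance
between $\supp\mu$ and the support of a cross measure. The next statement sharpens
\cite[Corollary~1.5]{BFH}.

\begin{coro}\label{haus}
If an even isotropic measure $\mu$ satisfies
$\delta_{\rm HO}(\supp\mu,\supp\nu_n)\ge\varepsilon>0$, then both inequalities of
Theorem~\ref{main} hold for $p=\infty$ with $\gamma=e^{-cn}$, where $c>0$ is an
absolute constant.
\end{coro}

The proof of Theorem~\ref{main} passes through the quantity
$$
D(\mu)=\iint\langle u,v\rangle^2\bigl(1-\langle u,v\rangle^2\bigr)\,d\mu(u)\,d\mu(v).
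$$
In terms of $D(\mu)$, the estimate does not involve the dimension.

\begin{theo}\label{core}
Let $p\in[1,\infty]$ and $c_p=10^{-5}(\frac1p-\frac12)^2$. Every even isotropic
measure $\mu$ on $S^{n-1}$ satisfies
$$
V(Z_p(\mu))\ge e^{c_pD(\mu)}\,V(Z_p(\nu_n)),\qquad
V(Z_p^*(\mu))\le e^{-c_pD(\mu)}\,V(Z_p^*(\nu_n)).
$$
\end{theo}

Theorem~\ref{main} follows because $\delta_{\rm WO}(\mu,\nu_n)^2\le25nD(\mu)$. An
estimate of this kind, with a better constant, appears in the work of Vu Khac Ky
\cite[Section~7.3]{Ky} on sections of the cube, and our proof in
Section~\ref{seccross} has the same idea. For discrete $\mu$ the body
$Z_\infty^*(\mu)$ is a linear image of a section of a cube, and we claim no priority
over \cite{Ky} for statements about these bodies.

We also mention the recent stability results of J.~Bennett, M.~Christ \cite{BC} and
B.~Ammari \cite{Amm} for the Brascamp-Lieb inequality. They concern nearly extremal
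functions for a fixed datum, whereas here the function is fixed and the datum $\mu$
varies.

\section{A brief review of the transportation method}
\label{secreview}

From now on $\mu$ is an even isotropic measure, $D=D(\mu)$, and
$y_u=\langle y,u\rangle$. Thus $\int y_u^2\,d\mu(u)=\|y\|^2$ and $\mu(S^{n-1})=n$.
We write $G$ for a standard Gaussian variable, $X$ for a standard Gaussian vector in
$\R^n$, and $g$ and $g_n$ for their densities.

Fix $p\in(1,\infty)$ and let $\frac1p+\frac1q=1$. The values $1$ and $\infty$ will be
obtained as limits. Both $Z_p^*(\nu_n)$ and $Z_q(\nu_n)$ equal the unit ball $B_p^n$
of $\ell_p^n$. Consider the probability density $\varrho=e^{-U}$ on $\R$, where
$$
U(t)=|t|^p+\log m,\qquad m=2\Gamma(1+\tfrac1p).
$$
An origin symmetric convex body $K$ with norm $\|\cdot\|_K$ satisfies
$\int e^{-\|x\|_K^p}dx=\Gamma(1+\frac np)V(K)$, and so
\begin{equation}\label{vol}
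\frac{V(K)}{V(B_p^n)}=m^{-n}\int_{\R^n}e^{-\|x\|_K^p}\,dx.
\end{equation}

Let $\psi:\R\to\R$ be the increasing map for which $\psi(G)$ has density $\varrho$.
It is odd and $C^1$, and $\varrho(\psi(s))\psi'(s)=g(s)$. Taking logarithms and using
isotropy, we get
\begin{equation}\label{gauss}
\log g_n(y)=\int\log g(y_u)\,d\mu(u)
=\int\bigl(\log\psi'(y_u)-U(\psi(y_u))\bigr)\,d\mu(u).
\end{equation}
Moreover, $\log\psi'$ differs by a constant from the even function
$$
\ell(s)=|\psi(s)|^p-s^2/2 .
$$
For $y\in\R^n$, let $\ell_y$ be the function $u\mapsto\ell(y_u)$ on $S^{n-1}$.

For a continuous function $a:S^{n-1}\to\R$, put
$$
\Lambda(a)=\log\det\left(\int e^{a(u)}\,u\otimes u\,d\mu(u)\right)-\int a\,d\mu .
$$
Adding a constant to $a$ does not change $\Lambda(a)$. Therefore
\begin{equation}\label{Lpsi}
\Lambda(\pm\ell_y)=\log\det\left(\int\psi'(y_u)^{\pm1}\,u\otimes u\,d\mu(u)\right)
\mp\int\log\psi'(y_u)\,d\mu(u).
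\end{equation}

The Ball-Barthe inequality $\Lambda\ge0$ is the key step in the transportation proof
of Theorem~A (see \cite{Bar98,LYZ}). The plan of quantifying this step is due to
K.J.~B\"or\"oczky, D.~Hug \cite{BH} and to \cite{BFH}. In \cite{BFH}, the gain is
estimated pointwise on small subsets of $\R^n$. This requires bounds on the second
derivatives of $\psi$ and $\psi^{-1}$ in several ranges of $p$, a Dvoretzky-Rogers
lemma for measures, a stability result for coverings of the sphere, a discretization
of $\mu$, and a division into three cases.

We avoid these steps by averaging over the whole Gaussian space.
Sections~\ref{secBB} and \ref{sectrans} show that
$\E\Lambda(\pm\ell_X)\ge c_pD$, and Section~\ref{seccross} compares $D$ with the
Wasserstein distance. Sections~\ref{secpolar} and \ref{seczonoid} prove that
$$
\log\frac{V(Z_p^*(\mu))}{V(B_p^n)}\le-\E\Lambda(-\ell_X),\qquad
\log\frac{V(Z_q(\mu))}{V(B_p^n)}\ge\E\Lambda(\ell_X),
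$$
which completes the proof of Theorem~\ref{main}. Section~\ref{secinfty} contains the
applications.

Neither Theorem~A nor the Brascamp-Lieb inequality is used. Our main external tool is
the theorem of Y.~Brenier \cite{Bre} and R.J.~McCann \cite{McC}, which we state
together with Alexandrov's theorem on second derivatives (see also
\cite[Theorems 2.12 and 4.8]{Vil}).

\begin{theoB}
Let $h$ be a probability density on $\R^n$ with bounded support. There is a convex
function $\Phi:\R^n\to\R$ such that $\nabla\Phi(X)$ has density $h$. At almost every
$y$, the function $\Phi$ has a second order Taylor expansion with a positive definite
Hessian $A(y)$, and
$$
g_n(y)=h(\nabla\Phi(y))\det A(y).
$$
\end{theoB}

\section{A stability version of the Ball-Barthe inequality}
\label{secBB}

A well-known proof of $\Lambda\ge0$ diagonalizes the matrix and applies Jensen's
inequality. We keep the remainder in that argument.

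\begin{lemma}\label{BB}
If $a:S^{n-1}\to\R$ is continuous and $b=\arctan a$, then
$$
\Lambda(a)\ge\frac1{24}\iint\langle u,v\rangle^2\,(b(u)-b(v))^2\,d\mu(u)\,d\mu(v).
$$
\end{lemma}

\begin{proof}
We have $e^x-1-x\ge x^2/(2+|x|)$ for $x\in\R$. This is clear for $x\ge0$, and for
$x<0$ it is equivalent to $\tanh(|x|/2)\le|x|/2$. The right side increases with $|x|$,
and $|\arctan s-\arctan t|\le\min\{|s-t|,\pi\}$. Hence
\begin{equation}\label{scalar}
e^{s-t}-1-(s-t)\ge\tfrac16(\arctan s-\arctan t)^2\qquad\mbox{for }s,t\in\R.
\end{equation}

Let $w_1,\ldots,w_n$ be an orthonormal eigenbasis of $\int e^{a}\,u\otimes u\,d\mu$,
with eigenvalues $e^{\lambda_1},\ldots,e^{\lambda_n}$. The measures
$d\mu_j=\langle u,w_j\rangle^2d\mu$ are probability measures with sum $\mu$, and
$\int e^{a-\lambda_j}d\mu_j=1$. By \eqref{scalar},
\begin{align*}
\Lambda(a)&=\sum_{j=1}^n\int\bigl(e^{a-\lambda_j}-1-(a-\lambda_j)\bigr)\,d\mu_j\\
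&\ge\frac16\sum_{j=1}^n\int(b-\arctan\lambda_j)^2\,d\mu_j
=\frac16\int\|r(u)\|^2\,d\mu(u),
\end{align*}
where $r(u)=b(u)u-Qu$ and $Q=\sum_j(\arctan\lambda_j)\,w_j\otimes w_j$. Since $Q$ is
symmetric,
$$
\langle u,v\rangle\,(b(u)-b(v))=\langle r(u),v\rangle-\langle u,r(v)\rangle .
$$
By isotropy, the square of either term on the right has integral $\int\|r\|^2d\mu$
with respect to $\mu\times\mu$. So the double integral in the lemma is at most
$4\int\|r\|^2d\mu\le24\Lambda(a)$.
\end{proof}

\section{The transportation map}
\label{sectrans}

All we need to know about $\psi$ is that $\ell$ is not nearly constant. This can be
read off from the variances of $|\psi(G)|^p$ and $G^2/2$.

\begin{lemma}\label{var}
We have $\Var(\arctan\ell(G))\ge\frac1{6160}(\frac1p-\frac12)^2$.
\end{lemma}

\begin{proof}
The variables $Y_1=|\psi(G)|^p$ and $Y_2=G^2/2$ have gamma distributions with shape
parameters $\frac1p$ and $\frac12$. Their variances are therefore $\frac1p$ and
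$\frac12$, and their $k$th moments are at most $k!$. Put $L=Y_1-Y_2=\ell(G)$ and
$M=Y_1+Y_2$, and let a tilde denote the same variables formed from an independent
copy of $G$. Then
$$
\tfrac1p-\tfrac12=\Var Y_1-\Var Y_2={\rm Cov}(L,M)
=\tfrac12\,\E\bigl[(L-\tilde L)(M-\tilde M)\bigr].
$$
Let $N=\max\{Y_1,Y_2,\tilde Y_1,\tilde Y_2\}$, so that $\E N^k\le4\cdot k!$. We have
$|M-\tilde M|\le2N$ and $|L|,|\tilde L|\le N$. By the mean value theorem,
$|L-\tilde L|\le(1+N^2)\,|\arctan L-\arctan\tilde L|$. The Cauchy-Schwarz inequality
now gives
\begin{align*}
(\tfrac1p-\tfrac12)^2&\le\E(\arctan L-\arctan\tilde L)^2\cdot\E(N+N^3)^2\\
&\le2\Var(\arctan L)\cdot4\,(2!+2\cdot4!+6!)=6160\Var(\arctan L).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{average}
For either choice of the sign, $\E\Lambda(\pm\ell_X)\ge c_pD$.
\end{prop}

\begin{proof}
Expand the bounded even function $f=\arctan\ell$ in the orthonormal Hermite
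polynomials as $f=\sum_k\alpha_kH_k$, and note that $\alpha_1=0$. The classical
relation $\E[H_j(X_u)H_k(X_v)]=\delta_{jk}\langle u,v\rangle^k$ for $u,v\in S^{n-1}$
yields
$$
\E(f(X_u)-f(X_v))^2=2\sum_{k\ge2}\alpha_k^2\bigl(1-\langle u,v\rangle^k\bigr)
\ge2\bigl(1-\langle u,v\rangle^2\bigr)\Var f(G).
$$
Lemma~\ref{BB} thus gives $\E\Lambda(\pm\ell_X)\ge\frac1{12}\Var f(G)\cdot D$. We
conclude by Lemma~\ref{var}, as $12\cdot6160<10^5$.
\end{proof}

\section{The nearest cross measure}
\label{seccross}

In the next lemma we draw a basis from $\mu$ with probability proportional to its
squared determinant, and then pass to its polar factor. This argument is found in
\cite[Theorem~7.4]{Ky}; we give it in full.

\begin{lemma}\label{cross}
There are $u_1,\ldots,u_n\in\supp\mu$ and an orthonormal basis $e_1,\ldots,e_n$ such that
\begin{equation}\label{basis}
\sum_{i}\|u_i-e_i\|^2\le\sum_{i\ne j}\langle u_i,u_j\rangle^2\le2D,
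\end{equation}
and the cross measure $\nu$ of $e_1,\ldots,e_n$ satisfies
$\delta_W(\mu,\nu)\le5\sqrt{nD}$.
\end{lemma}

\begin{proof}
For $x\in S^{n-1}$, let $\sigma(x)=(\int x_v^2(1-x_v^2)\,d\mu(v))^{1/2}$, so that
$\int\sigma^2d\mu=D$. This is the $L_2(\mu)$ norm of $v\mapsto x_vP_vx$, where $P_v$
is the orthogonal projection onto $v^\perp$. For unit vectors $x,y$ we have
$\|x_vP_vx-y_vP_vy\|\le|(x-y)_v|+|y_v|\,\|x-y\|$. Hence, by isotropy,
\begin{equation}\label{lip}
|\sigma(x)-\sigma(y)|\le2\|x-y\|.
\end{equation}

The Gram determinant of $u_1,\ldots,u_k$ is that of $u_1,\ldots,u_{k-1}$ times the
squared distance of $u_k$ from their span. Also,
$\int{\rm dist}(u,L)^2d\mu(u)=n-\dim L$ for every linear subspace $L$. Integrating
out one vector at a time, we see that $\det[u_1,\ldots,u_n]^2/n!$ is a probability
density with respect to $\mu^{\otimes n}$. Under this symmetric law, each $u_i$ has
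density $1/n$, and each pair $(u_i,u_j)$ with $i\neq j$ has density
$(1-\langle u_i,u_j\rangle^2)/(n(n-1))$. Consequently both
$$
\alpha=\sum_i\sigma(u_i)^2\qquad\mbox{and}\qquad
\beta=\sum_{i\ne j}\langle u_i,u_j\rangle^2
$$
have mean $D$. We fix $u_1,\ldots,u_n\in\supp\mu$ with $\alpha+\beta\le2D$.

Write the matrix $[u_1,\ldots,u_n]$ as $OM$, with $O$ orthogonal and $M$ positive
semidefinite, and let $e_1,\ldots,e_n$ be the columns of $O$. Then $M^2$ is the Gram
matrix of the $u_i$. As $|s-1|\le|s^2-1|$ for $s\ge0$,
$$
\sum_i\|u_i-e_i\|^2=\tr\,(M-{\rm Id}_n)^2\le\tr\,(M^2-{\rm Id}_n)^2=\beta,
$$
which proves \eqref{basis}. Together with \eqref{lip}, this gives
$\sum_i\sigma(e_i)^2\le(\sqrt\alpha+2\sqrt\beta)^2\le5(\alpha+\beta)\le10D$.

Finally, let $f$ be $1$-Lipschitz on $S^{n-1}$. Since $\mu$ and $\nu$ are even, we may
replace $f$ by its even part. Then
$|f(v)-f(e_i)|\le\frac\pi2(1-\langle e_i,v\rangle^2)^{1/2}$. The measures
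$\langle e_i,v\rangle^2d\mu(v)$ are probability measures with sum $\mu$, so the
Cauchy-Schwarz inequality gives
\begin{align*}
\int f\,d\mu-\int f\,d\nu&=\sum_i\int(f(v)-f(e_i))\langle e_i,v\rangle^2\,d\mu(v)\\
&\le\frac\pi2\sum_i\sigma(e_i)\le\frac\pi2\sqrt{10nD}\le5\sqrt{nD}.\qedhere
\end{align*}
\end{proof}

\section{The volume of the polar body}
\label{secpolar}

For $Z_p^*(\mu)$, the usual argument uses $\psi^{-1}$ and leads to an integral with a
non-Gaussian weight. We start from the Gaussian measure instead. The combination of
the Brenier map, the arithmetic-geometric mean inequality and integration by parts is
borrowed from the transportation proofs of Gaussian and Sobolev inequalities
\cite{Cor,CNV}. Pairing the Hessian with a second positive matrix field is a device
also used by D.~Serre \cite{Ser}.

\begin{prop}\label{polar}
We have $V(Z_p^*(\mu))\le\exp(-\E\Lambda(-\ell_X))\,V(B_p^n)$.
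\end{prop}

\begin{proof}
For $R>0$, put
$$
F(x)=\exp\left(-\int U(x_u)\,d\mu(u)\right),\qquad J_R=\int_{RB^n}F(x)\,dx .
$$
By \eqref{vol}, $J_R$ tends to $V(Z_p^*(\mu))/V(B_p^n)$ as $R\to\infty$. So it
suffices to show that $\log J_R+\E\Lambda(-\ell_X)\le0$.

Apply Theorem~B to $h=J_R^{-1}F\,\mathbf 1_{RB^n}$, and let $T=\nabla\Phi$. Then
$\|T\|\le R$ and $J_R\,g_n=F(T)\det A$ almost everywhere. Put
$Q(y)=\int\psi'(y_u)^{-1}u\otimes u\,d\mu(u)$. By \eqref{gauss} and \eqref{Lpsi},
almost every $y$ satisfies
$$
\log J_R+\Lambda(-\ell_y)=\log\det(A(y)Q(y))
-\int\bigl(U(T(y)_u)-U(\psi(y_u))\bigr)\,d\mu(u).
$$
The eigenvalues of $AQ$ are positive, so $\log\det(AQ)\le\tr(AQ)-n$. Using this and
the convexity of $U$, we obtain
\begin{equation}\label{pointwise}
\log J_R+\Lambda(-\ell_y)\le\int\left[\frac{\langle A(y)u,u\rangle}{\psi'(y_u)}-1
-U'(\psi(y_u))\bigl(T(y)_u-\psi(y_u)\bigr)\right]d\mu(u).
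\end{equation}
We claim that for each fixed $u$, the bracket has non-positive Gaussian mean. Its
first term is non-negative, and the other terms are integrable uniformly in $u$,
because $T$ is bounded and $\psi(X_u)$ has density $\varrho$. So Fubini's theorem
applies, and the claim will finish the proof.

Since $\E[U'(\psi(G))\psi(G)]=p\,\E|\psi(G)|^p=1$, the claim says that
\begin{equation}\label{parts}
\E\,\frac{\langle A(X)u,u\rangle}{\psi'(X_u)}\le\E\bigl[U'(\psi(X_u))\,T(X)_u\bigr].
\end{equation}
For $z\in u^\perp$, let $\xi$ be the right derivative of the convex function
$s\mapsto\Phi(z+su)$. For almost every $z$, the function $\xi$ is bounded and
non-decreasing, and almost every $s$ satisfies $\xi(s)=T(z+su)_u$ and
$\xi'(s)=\langle A(z+su)u,u\rangle$. The positive $C^1$ function
$w=g/\psi'=\varrho\circ\psi$ vanishes at infinity and has the integrable derivative
$w'=-U'(\psi)\,g$. Therefore
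$$
\int_\R\frac{\xi'}{\psi'}\,g\,ds=\int_\R w\,\xi'\,ds\le\int_\R w\,d\xi
=-\int_\R w'\xi\,ds=\int_\R U'(\psi)\,\xi\,g\,ds .
$$
Integration with respect to the Gaussian measure on $u^\perp$ gives \eqref{parts}.
\end{proof}

\section{The volume of the $L_p$ zonoid}
\label{seczonoid}

Here the argument of \cite{Bar98,LYZ} already produces a Gaussian average.

\begin{prop}\label{zonoid}
We have $V(Z_q(\mu))\ge\exp(\E\Lambda(\ell_X))\,V(B_p^n)$.
\end{prop}

\begin{proof}
The $C^1$ map $\Psi(y)=\int\psi(y_u)\,u\,d\mu(u)$ has the positive definite
differential $d\Psi(y)=\int\psi'(y_u)\,u\otimes u\,d\mu(u)$, and so it is injective.
H\"older's inequality gives
$$
\langle\Psi(y),x\rangle\le\left(\int|\psi(y_u)|^p\,d\mu(u)\right)^{1/p}h_{Z_q(\mu)}(x)
\qquad\mbox{for all }x\in\R^n,
$$
which means that $\|\Psi(y)\|_{Z_q(\mu)}^p\le\int|\psi(y_u)|^pd\mu(u)$. We substitute
$x=\Psi(y)$ in \eqref{vol}, and then use \eqref{gauss} and \eqref{Lpsi}, to get
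$$
\frac{V(Z_q(\mu))}{V(B_p^n)}
\ge\int_{\R^n}\exp\left(-\int U(\psi(y_u))\,d\mu(u)\right)\det d\Psi(y)\,dy
=\int_{\R^n}e^{\Lambda(\ell_y)}g_n(y)\,dy .
$$
Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{core} and \ref{main}]
Since $c_p=c_q$, Propositions~\ref{average}, \ref{polar} and \ref{zonoid} prove
Theorem~\ref{core} for all exponents in $(1,\infty)$. The support function of
$Z_p(\mu)$ depends continuously on $p\in[1,\infty]$. Hence so do the volumes of
$Z_p(\mu)$ and $Z_p^*(\mu)$, and the cases $p=1$ and $p=\infty$ follow.

Now let $\delta_{\rm WO}(\mu,\nu_n)\ge\varepsilon$. Lemma~\ref{cross} gives
$D\ge\varepsilon^2/(25n)$. As $|\frac1p-\frac12|\ge\frac16\min\{|p-2|,1\}$, we have
$c_pD\ge2\gamma\varepsilon^2$. Theorem~\ref{main} follows from Theorem~\ref{core},
because $e^{2t}\ge1+t$ and $e^{-2t}\le1-t$ for $t\in[0,\frac12]$.
\end{proof}

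\section{The case $p=\infty$ and the reverse isoperimetric inequality}
\label{secinfty}

In this section, $u_i$ and $e_i$ are the vectors of Lemma~\ref{cross}, and
$c_\infty=10^{-5}/4$.

\begin{proof}[Proof of Theorem~\ref{iso}]
We may assume that the John ellipsoid is $B^n$. Define $\eta$ by
$I(K)=(1-\eta)I(W^n)$. We begin with Ball's reduction to volume. From $B^n\subseteq K$
we get $S(K)\le nV(K)$, and since $I(W^n)=(2n)^n$, this gives $V(K)\ge(1-\eta)2^n$.
By John's theorem (see \cite{Bal91}), some even isotropic measure $\mu$ is supported
on $\partial K\cap S^{n-1}$. Then $K\subseteq Z_\infty^*(\mu)$, and
Theorem~\ref{core} yields $1-\eta\le e^{-c_\infty D}$.

We claim that some origin symmetric parallelotope $P\supseteq K$ satisfies
\begin{equation}\label{box}
\tau:=V(P\setminus K)/V(P)\le16\eta/c_\infty .
\end{equation}
If $\eta>c_\infty/16$, then any such $P$ will do. Otherwise
$D\le2\eta/c_\infty\le\frac18$, and we take
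$P=\{x:|\langle x,u_i\rangle|\le1,\ i=1,\ldots,n\}$. By \eqref{basis}, the Gram
matrix of the $u_i$ has eigenvalues $1+s_i$ with $\sum s_i=0$ and
$\sum s_i^2\le2D\le\frac14$. As $\log(1+s)\ge s-s^2$ for $s\ge-\frac12$, its
determinant is at least $e^{-2D}$. Hence $V(P)\le e^D2^n$ and
$\tau\le1-(1-\eta)e^{-D}\le\eta+D$, which proves \eqref{box}.

For (i), choose $\lambda\ge1$ with $V(\lambda K)=V(P)$. The symmetric difference of
$\lambda K$ and $P$ has volume $2V(P\setminus\lambda K)\le2\tau V(P)$. So
$\varepsilon\le2\tau\le10^8\eta$.

For (ii), the assumption provides a point $z\in e^{-\varepsilon}P$ that is not in the
interior of $K$. The parallelotope $z+(1-e^{-\varepsilon})P$ lies in $P$. A hyperplane
through its centre $z$ separates half of it from $K$. Therefore
$(\varepsilon/2)^n\le(1-e^{-\varepsilon})^n\le2\tau\le10^8\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{haus}]
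As in \cite[Section~9]{BFH}, we use a stray point of $\supp\mu$ to cut a corner off
the cube and to add a simplex to the crosspolytope. Note that $\varepsilon\le\pi/2$,
and put $\theta=8^{-n}\sin\varepsilon$. If $D\ge\theta^2/(72n^3)$, then
Theorem~\ref{core} gives the result.

Suppose that $D<\theta^2/(72n^3)$. Then $\lambda=1+\sqrt{2nD}$ satisfies
$\lambda^n\le1+\theta/3$, and \eqref{basis} gives $\angle(u_i,e_i)<\varepsilon$ for
all $i$. So some $v\in\supp\mu$ makes an angle of at least $\varepsilon$ with every
$\pm e_i$. We use $e_1,\ldots,e_n$ as the coordinate basis, and may assume that
$v=(t_1,\ldots,t_n)$ with $t_1\ge\ldots\ge t_n\ge0$. Let $s=t_2+\ldots+t_n$. Then
$s\ge\sin\varepsilon$, and $1-t_1^2\le t_1s$ implies $t_1\ge1-s/2$.

By isotropy, $Z_\infty^*(\mu)\subseteq\sqrt n\,B^n$. Thus \eqref{basis} gives
$Z_\infty^*(\mu)\subseteq\lambda W^n$. On the box
$(1-\frac14\sin\varepsilon,1]\times(\frac34,1]^{n-1}$ we have
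$\langle x,v\rangle>t_1-\frac s4+\frac{3s}4\ge1$, so this box misses
$Z_\infty^*(\mu)$. Its volume is $\theta2^n$, whence
$$
V(Z_\infty^*(\mu))\le(\lambda^n-\theta)2^n\le(1-\theta/2)\,V(Z_\infty^*(\nu_n)).
$$
By polarity, $\lambda Z_\infty(\mu)$ contains the crosspolytope
$C={\rm conv}\{\pm e_1,\ldots,\pm e_n\}$. It also contains the simplex
${\rm conv}\{v,e_1,\ldots,e_n\}$, which does not overlap $C$ and has volume
$(t_1+s-1)/n!\ge s/(2\cdot n!)\ge\theta V(C)$. Hence
$$
V(Z_\infty(\mu))\ge\lambda^{-n}(1+\theta)V(C)\ge(1+\theta/2)\,V(Z_\infty(\nu_n)).
$$
As $\theta/2\ge8^{-n-1}\varepsilon^2$, the corollary follows.
\end{proof}

\end{document}
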